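\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{duplight}{Theorem \ref{thm:light}}
\newtheorem*{dupheavy}{Theorem \ref{thm:heavy}}
\numberwithin{equation}{section}

\newcommand{\gd}[1]{\ensuremath{\mathsf{Greedy}[#1]}}
\newcommand{\lt}[1]{\ensuremath{\mathsf{Left}[#1]}}
\newcommand{\fd}[1]{\ensuremath{\mathsf{FirstDiff}[#1]}}
\newcommand{\prob}{\mathbf{Pr}}
\newcommand{\E}{\mathbf{E}}

\title{Balanced Allocation: A Short Analysis of $\mathsf{FirstDiff}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The algorithm \fd{d} of Augustine, Moses, Redlich, and Upfal lets each ball probe random bins until it has seen two different loads, up to a cap of $k=2^{\Theta(d)}$ probes. Their main theorem says that placing $m$ balls in $n$ bins takes at most $d$ probes per ball on average, and that the maximum load is at most $m/n+\log\log n/\log k+O(\log\log\log n)$ with probability $1-O((\log\log n)^{-4})$.

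We give a short, self-contained proof. An induction using Minkowski's inequality bounds the exponential moment of the number of balls above any given height. This replaces the potential function theorem and the majorization arguments behind the original proof, and a single layered induction finishes the analysis. The simpler proof also gives more: the error term becomes a constant, and the failure probability becomes polynomially small. It applies unchanged to \gd{k} in the heavily loaded case.
\end{abstract}

\noindent\textbf{Key words.} Balanced allocation, FirstDiff, heavily loaded case, layered induction

\section{Introduction}\label{sec:intro}

In the balls-in-bins model of load balancing, $m$ balls arrive one at a time, and each inspects a few of the $n$ bins before joining one of them. We would like both the number of inspections, or \emph{probes}, and the final maximum load to be small.

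The algorithm \gd{d} takes the best of $d$ uniform probes. Its maximum load is $m/n+\log\log n/\log d+O(1)$ with high probability,\footnote{With high probability (w.h.p.) means with probability $1-O(n^{-c})$ for some constant $c>0$. We write $\log$ for the logarithm to base 2. Implied constants never depend on $m$, $n$, $d$, or $k$.} as shown by Azar et al.~\cite{ABKU99} for $m=n$ and by Berenbrink et al.~\cite{BCSV06} for all $m\ge n$. V\"ocking's \lt{d} replaces $\log d$ by $\Theta(d)$, but needs the bins to be split into groups~\cite{V03,BCSV06}. Augustine, Moses, Redlich, and Upfal~\cite{AMRU} obtained a comparable improvement without groups. Their algorithm, \fd{d}, lets a ball make as many as $k=2^{\Theta(d)}$ probes while keeping the average at most $d$.

\medskip
\noindent\textbf{Our Contribution.}
We give a simpler proof of the main result of~\cite{AMRU}, in both its lightly and heavily loaded forms (Theorems 3.1 and 4.1 there).\footnote{The cap $k$ is not rounded in~\cite{AMRU}. We round it up. Rounding down can make the stated load bounds conflict with the lower bound of that paper, for instance at $d=6$ in Theorem~\ref{thm:heavy}.}

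\begin{duplight}
Let $d\ge4$ and $k=\lceil2^{2d/3}\rceil$, and let \fd{d} place $n$ balls in $n$ bins. The total number of probes is at most $dn$ in expectation and w.h.p. With probability $1-O(1/n)$, the maximum load is at most $\frac{\log\log n}{0.66d}+11$.
\end{duplight}

\begin{dupheavy}
Let $d\ge6$ and $k=\lceil2^{d/2.17}\rceil$, and let \fd{d} place any number $m$ of balls in $n$ bins.
\begin{enumerate}
\item[(a)] If $nd\ge10\cdot2^{d/2.17}$, then the total number of probes has expectation at most $dm$, and exceeds $dm$ with probability at most $e^{-dm/(1250k)}$.
\item[(b)] With probability $1-O(1/n)$, the maximum load is at most $\frac mn+\frac{\log\log n}{0.46d}+10$.
\end{enumerate}
\end{dupheavy}

In~\cite{AMRU}, part (a) is proved for $m=\Omega(n\log n)$. Part (b) is proved with $O(\log\log\log n)$ in place of $10$ and with failure probability $O((\log\log n)^{-4})$. We compare the hypotheses in detail at the end of Section~\ref{sec:heavy}.

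The hard part of any heavily loaded analysis is to find a bound that does not deteriorate with time. Ours concerns the number $B_i(t)$ of balls above height $i$ after $t$ balls have been placed:
\begin{equation}\label{eq:key}
\E\,2^{B_i(t)}\le\bigl(1+2^{t/n-i}\bigr)^n .
\end{equation}
Its proof (Lemma~\ref{lem:moment}) is a short induction with no case analysis and no separate treatment of underloaded bins. The rest of the paper also uses only elementary inequalities. In particular, it uses no earlier result on balanced allocation.

\medskip
\noindent\textbf{Related Work.}
The analysis of \gd{d} in~\cite{BCSV06} combines a mixing time bound with a computer-assisted induction on several invariants. Talwar and Wieder~\cite{TW14} found a much simpler argument, at the price of the weaker error term and probability quoted above. It starts from the theorem of Peres, Talwar, and Wieder~\cite{PTW10} that the loads $L_1,\dots,L_n$ satisfy $\E\sum_u e^{a|L_u-t/n|}=O(n)$ for some constant $a>0$. That theorem is proved by a case analysis that plays overloaded bins against underloaded ones; Los and Sauerwald~\cite{LS23} give a refined version. The proof in~\cite{AMRU}, the only earlier analysis of \fd{d} that we know, follows~\cite{TW14}. It transfers the potential bound to \fd{d} by majorization, applies a layered induction lemma twice, and then appeals to stochastic monotonicity of the gap in time.

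Talwar and Wieder attribute their losses to the weak concentration available for the potential. Later work obtains high probability bounds for related processes through a hierarchy of further potentials~\cite{LS22,LSS23}. In~\eqref{eq:key} the sum over bins sits in the exponent, so Markov's inequality already gives the concentration we need. We have not seen~\eqref{eq:key} or its proof elsewhere. Wengiel~\cite{W26} proves time-uniform product moment bounds in a similar spirit for an online discrepancy process, using a generating polynomial.

Our other steps adapt known ideas. Layered induction is due to Azar et al.~\cite{ABKU99}. Running it over a final window of time, with a base case supplied by a moment bound, is the idea of~\cite{TW14}; we let the thresholds grow across the window, so that one pass is enough. Lemma~\ref{lem:step} is essentially the one-step estimate of~\cite{AMRU}. Labeling a ball by its height and its order of arrival at that height, as in Lemma~\ref{lem:heavy-probes}, is the idea behind their canonical configurations. Our version of that count needs no bound on the maximum load.

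\medskip
\noindent\textbf{Definitions.}
Throughout, $n\ge2$, the bins start empty, and \emph{time $t$} is the moment when $t$ balls have been placed. Let $\mathcal F_t$ be the history up to time $t$, and let $L_u(t)$ be the load of bin $u$ at that time. For integers $i\ge0$, put
\[
N_i(t)=\#\{u:L_u(t)\ge i\},\qquad B_i(t)=\sum_{u=1}^n\max(L_u(t)-i,0).
\]
Then $B_0(t)=t$, and
\begin{equation}\label{eq:NB}
N_i(t)=B_{i-1}(t)-B_i(t)\le B_{i-1}(t)\qquad(i\ge1).
\end{equation}
A ball increases $B_i$ by one if it enters a bin of load at least $i$, and otherwise leaves $B_i$ unchanged. Let $p_i(t)$ be the probability, given $\mathcal F_t$, that ball $t+1$ increases $B_i$. We write $X_t$ for the number of probes made by ball $t$, and $H_j=1+\frac12+\dots+\frac1j$.

We use the following standard form of the Chernoff bound.

\begin{lemma}\label{lem:chernoff}
Let $\mathcal G_1\subseteq\mathcal G_2\subseteq\cdots$ be $\sigma$-fields, and let $V_t\in[0,1]$ be $\mathcal G_{t+1}$-measurable for $1\le t\le m$. If $\sum_t\E[V_t\mid\mathcal G_t]\le\mu$ always holds, then $\E\,z^{\sum_tV_t}\le e^{(z-1)\mu}$ for every $z\ge1$.
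\end{lemma}

\begin{proof}
Put $\mu_t=\E[V_t\mid\mathcal G_t]$. By convexity, $\E[z^{V_t}\mid\mathcal G_t]\le1+(z-1)\mu_t\le e^{(z-1)\mu_t}$. Hence $\prod_t z^{V_t}e^{-(z-1)\mu_t}$ has expectation at most $1$.
\end{proof}

\noindent\textbf{Organization of Paper.}
Section~\ref{sec:alg} describes the algorithm. Sections~\ref{sec:light} and~\ref{sec:heavy} prove the two theorems, treating first the probes and then the load. The load bound is proved only once, for all $m$, in Section~\ref{sec:load}. Section~\ref{sec:conc} concludes.

\section{The \fd{d} Algorithm}\label{sec:alg}

The parameter $d$ enters only through the integer cap $k\ge2$. Each ball does the following.
\begin{enumerate}
\item Probe independent, uniformly random bins one at a time. Stop as soon as a probed bin is empty, or a probed bin differs in load from the first one, or $k$ probes have been made.
\item Enter a least loaded bin among those probed.
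\end{enumerate}
The rule for breaking ties plays no role below. The analysis of the load uses only the next two inequalities.

\begin{lemma}\label{lem:step}
Let $i\ge1$, $x=N_i(t)/n$, and $y=N_{i+1}(t)/n$. Then $p_i(t)\le x^2$. If $x\le1/2$, then also $p_i(t)\le x^k+3xy$.
\end{lemma}

\begin{proof}
Suppose the ball enters a bin of load at least $i$. Then all its probes see load at least $i$. None of them finds an empty bin, so there are at least two. This gives the first bound. Moreover, one of the following occurs.
\begin{itemize}
\item The first probe sees load above $i$, and the second sees load at least $i$.
\item For some $r\ge1$, the first $r$ probes see load $i$, and the next sees load above $i$.
\item There are $k$ probes, and all see load $i$.
\end{itemize}
These events have probability at most $xy$, $\sum_{r\ge1}x^ry\le2xy$, and $x^k$, respectively.
\end{proof}

Both bounds on the number of probes will come from the following criterion.

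\begin{lemma}\label{lem:criterion}
Let $\mathcal G_1\subseteq\mathcal G_2\subseteq\cdots$ be $\sigma$-fields such that $X_t$ is $\mathcal G_{t+1}$-measurable. If $\sum_{t\le m}\E[X_t\mid\mathcal G_t]\le0.96dm$ always holds, then $\sum_{t\le m}X_t$ has expectation at most $dm$, and exceeds $dm$ with probability at most $e^{-dm/(1250k)}$.
\end{lemma}

\begin{proof}
The first claim is immediate. For the second, apply Lemma~\ref{lem:chernoff} with $V_t=X_t/k$ and $z=1.04$. Then use Markov's inequality and $0.04\cdot0.96-\ln1.04<-1/1250$.
\end{proof}

\section{Analysis of \fd{d} when $m=n$}\label{sec:light}

\begin{theorem}\label{thm:light}
Let $d\ge4$ and $k=\lceil2^{2d/3}\rceil$, and let \fd{d} place $n$ balls in $n$ bins. The total number of probes is at most $dn$ in expectation and w.h.p. With probability $1-O(1/n)$, the maximum load is at most $\frac{\log\log n}{0.66d}+11$.
\end{theorem}

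\subsection{Proof of Number of Probes}

Ball $t$ makes more than $r$ probes only if its first $r$ probes find nonempty bins, of which there are at most $t-1$. Therefore
\[
\sum_{t=1}^n\E[X_t\mid\mathcal F_{t-1}]\le\sum_{r=0}^{k-1}\sum_{t=1}^n\Bigl(\frac{t-1}{n}\Bigr)^r\le\sum_{r=0}^{k-1}\frac n{r+1}=nH_k .
\]
Since $H_k\le1+\ln(2\cdot2^{2d/3})\le1.7+0.47d\le0.96d$, Lemma~\ref{lem:criterion} applies. If $k\le n$, its failure probability is polynomially small, because $d\ge\log k$ and $k\ge7$ give $dn/k\ge n(\log k)/k\ge\log n$.

If $k>n$, then $d>1.5\log n>2\ln n$. An empty bin receives a ball as soon as it is probed, so all $n$ balls have been placed by the time every bin has been probed. The probability of needing more than $dn$ probes is thus at most $n(1-1/n)^{dn-1}\le2ne^{-d}\le2/n$.

\subsection{Proof of Maximum Load}

Apply Lemma~\ref{lem:load} below with $m=n$ and $r=2$, and note that $\log k\ge0.66d$. This completes the proof of Theorem~\ref{thm:light}. \qed

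\section{Analysis of \fd{d} when $m\gg n$}\label{sec:heavy}

\begin{theorem}\label{thm:heavy}
Let $d\ge6$ and $k=\lceil2^{d/2.17}\rceil$, and let \fd{d} place any number $m$ of balls in $n$ bins.
\begin{enumerate}
\item[(a)] If $nd\ge10\cdot2^{d/2.17}$, then the total number of probes has expectation at most $dm$, and exceeds $dm$ with probability at most $e^{-dm/(1250k)}$.
\item[(b)] With probability $1-O(1/n)$, the maximum load is at most $\frac mn+\frac{\log\log n}{0.46d}+10$.
\end{enumerate}
\end{theorem}

The three lemmas of this section hold for every cap $k\ge2$ and every $m$.

\subsection{Proof of Number of Probes}

\begin{lemma}\label{lem:heavy-probes}
Let $\mathcal G_t$ be the history up to and including the first probe of ball $t$. Then, always,
\[
\sum_{t=1}^m\E[X_t\mid\mathcal G_t]\le m\Bigl(2H_{k-1}+\frac{k-2}n\Bigr).
\]
\end{lemma}

\begin{proof}
Let $A_t$ be the number of bins that, at time $t-1$, have the load seen by the first probe of ball $t$. If that load is zero, set $A_t=0$ instead. For $r\ge1$, the ball makes more than $r+1$ probes only if probes $2,\dots,r+1$ all hit these $A_t$ bins. Hence
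\[
\E[X_t\mid\mathcal G_t]\le2+g(A_t),\qquad\text{where}\quad g(b)=\sum_{r=1}^{k-2}(b/n)^r .
\]
The function $g$ is nondecreasing, and $g(0)=0$.

Put $M_i=N_i(m)$, so that $\sum_{i\ge1}M_i=m$. If ball $t$ enters a bin of load $i$, give it the label $(i,b)$, where $b=N_{i+1}(t-1)$. The ball raises $N_{i+1}$ from $b$ to $b+1$. So no two balls share a label, and $0\le b<M_{i+1}\le M_i$. When $A_t>0$ there are two possibilities.
\begin{itemize}
\item The first probe saw load above $i$. Then $A_t\le b$.
\item The first probe saw load $i$. Then $i\ge1$ and $A_t=N_i(t-1)-b\le M_i-b$.
\end{itemize}
Summing both bounds over all labels gives
\[
\sum_{t=1}^m g(A_t)\le\sum_{i\ge1}\sum_{b=1}^{M_i}\bigl(g(b-1)+g(b)\bigr)
\le\sum_{i\ge1}\frac{M_i}n\sum_{b=1}^n\bigl(g(b-1)+g(b)\bigr),
\]
where the second step uses monotonicity of $g$. Since $\sum_{b=0}^{n-1}(b/n)^r\le n/(r+1)$, the last inner sum is
\[
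2\sum_{b=0}^{n-1}g(b)+g(n)\le2n(H_{k-1}-1)+k-2 .
\]
Multiplying by $m/n$ and adding $2m$ proves the lemma.
\end{proof}

In the setting of Theorem~\ref{thm:heavy}(a), we have $6\le k-1<2^{d/2.17}$. The sequence $H_j-\ln j$ decreases and is below $0.66$ at $j=6$, so
\[
2H_{k-1}+\frac{k-2}n\le\frac{2\ln2}{2.17}\,d+1.32+\frac d{10}\le(0.64+0.22+0.1)\,d=0.96d .
\]
Part (a) now follows from Lemma~\ref{lem:criterion}.

\subsection{Proof of Maximum Load}\label{sec:load}

\begin{lemma}\label{lem:load}
For every integer $r\ge1$ there is a constant $C_r$, depending only on $r$, such that
\[
\prob\Bigl(\max_u L_u(m)>\frac mn+\frac{\log\log n}{\log k}+8+r\Bigr)\le C_r\,n^{-r/2}.
\]
\end{lemma}

We first prove~\eqref{eq:key}, and then use it to start a layered induction.

\medskip
\noindent\textbf{Initial bound.}
By~\eqref{eq:NB}, the growth of $B_i$ is governed by the difference $B_{i-1}-B_i$. Exponentiating turns this difference into a ratio, and the resulting recursion is bounded by a linear one.

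\begin{lemma}\label{lem:moment}
For all integers $i,t\ge0$, we have $\E\,2^{B_i(t)}\le(1+2^{t/n-i})^n\le\exp(n2^{t/n-i})$.
\end{lemma}

\begin{proof}
Let $h(x)=2^x-1$, which maps $[0,1]$ to itself. In the power series $h(x)=\sum_{j\ge1}c_jx^j$ the coefficients are positive, with $\sum_j c_j=h(1)=1$ and $\sum_j jc_j=h'(1)=2\ln2<\sqrt2$. The weighted AM--GM inequality gives $h(x)\ge x^{2\ln2}\ge x^{\sqrt2}$ on $[0,1]$. Applying this twice gives $h(h(x))\ge x^2$, that is,
\begin{equation}\label{eq:h}
1+x^2\le2^{h(x)}\qquad(0\le x\le1).
\end{equation}

Put $Y_i(t)=2^{B_i(t)/n}$ and $\|Y\|=(\E\,Y^n)^{1/n}$. We show by induction on $t$ that $\|Y_i(t)\|\le1+2^{t/n-i}$ for all $i$. This is clear if $t=0$ or $i=0$, since $Y_i(0)=1$ and $Y_0(t)=2^{t/n}$.

Let $i\ge1$, $x=N_i(t)/n$, and $\varepsilon=2^{1/n}-1\in(0,1)$. By Lemma~\ref{lem:step}, inequality~\eqref{eq:h}, and Bernoulli's inequality,
\[
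1+p_i(t)\le2^{h(x)}=(1+\varepsilon)^{nh(x)}\le\bigl(1+\varepsilon h(x)\bigr)^n=(1-\varepsilon+\varepsilon2^x)^n .
\]
By~\eqref{eq:NB} we have $2^xY_i(t)=Y_{i-1}(t)$, and so
\[
\E\bigl[Y_i(t+1)^n\mid\mathcal F_t\bigr]=\bigl(1+p_i(t)\bigr)Y_i(t)^n\le\bigl((1-\varepsilon)Y_i(t)+\varepsilon Y_{i-1}(t)\bigr)^n .
\]
Take expectations and $n$th roots. Minkowski's inequality and the induction hypothesis give
\begin{align*}
\|Y_i(t+1)\|&\le(1-\varepsilon)\|Y_i(t)\|+\varepsilon\|Y_{i-1}(t)\|\\
&\le1+(1+\varepsilon)2^{t/n-i}=1+2^{(t+1)/n-i}.\qedhere
\end{align*}
\end{proof}

\noindent\textbf{Layered induction.}
We now follow the last $\lceil n^{9/8}\rceil$ balls. We show that throughout this window the number of balls above height $\ell+j$ is at most $n\beta_jw(t)$. Here $\ell$ is slightly more than $m/n$, the numbers $\beta_j$ fall doubly exponentially, and the weight $w(t)$ rises to $1$ at time $m$.

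\begin{proof}[Proof of Lemma~\ref{lem:load}]
We may assume that $n$ is large. Set
\begin{gather*}
\ell=\Bigl\lceil\frac mn\Bigr\rceil+6,\qquad J=\Bigl\lceil\frac{\log\log n}{\log k}\Bigr\rceil,\qquad t_0=\max\bigl(0,\,m-\lceil n^{9/8}\rceil\bigr),\\
\beta_j=\max\bigl(2^{-3-k^j},\,n^{-3/4}\bigr),\qquad w(t)=\frac n{n+m-t}\quad(t_0\le t\le m).
\end{gather*}
Then $\beta_j\le\beta_0=1/16$, $\beta_{j-1}^k\le\beta_j/8$, and $\beta_J=n^{-3/4}$. Also $n^{-1/8}/3\le w(t)\le1$. Since $w(s)^2\le w(s)w(s+1)=n\bigl(w(s+1)-w(s)\bigr)$, we have
\begin{equation}\label{eq:w}
\sum_{s=t_0}^{t-1}w(s)^2\le n\,w(t).
\end{equation}

Call a time $s\in[t_0,m]$ \emph{good} if $B_{\ell+j}(s)\le n\beta_jw(s)$ for all $0\le j\le J$. This event is determined by $\mathcal F_s$. Let $Z_0(t)=B_\ell(t)$. For $j\ge1$, let $Z_j(t)$ be the number of good times $s\in[t_0,t)$ for which ball $s+1$ increases $B_{\ell+j}$.

\medskip
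\noindent\emph{Each layer.}
Fix $0\le j\le J$ and $t\in[t_0,m]$, and put $a=n\beta_jw(t)\ge n^{1/8}/3$. We claim that
\begin{equation}\label{eq:Z}
\E\,2^{Z_j(t)}\le e^{a/2}.
\end{equation}
For $j=0$ this follows from Lemma~\ref{lem:moment}, because $2^{t/n-\ell}\le2^{-5}\,2^{-1/w(t)}\le w(t)/32$. For $j\ge1$, let $s$ be a good time. By~\eqref{eq:NB}, Lemma~\ref{lem:step} applies at $i=\ell+j$ with $x\le\beta_{j-1}w(s)$ and $y\le\beta_jw(s)$. It gives
\[
p_{\ell+j}(s)\le\bigl(\beta_{j-1}^k+3\beta_{j-1}\beta_j\bigr)w(s)^2\le\Bigl(\frac18+\frac3{16}\Bigr)\beta_jw(s)^2\le\frac12\beta_jw(s)^2 .
\]
By~\eqref{eq:w}, the sum of these probabilities over the good times $s<t$ is at most $a/2$. So~\eqref{eq:Z} follows from Lemma~\ref{lem:chernoff} with $z=2$. Markov's inequality now gives
\[
\prob\bigl(Z_j(t)>a\bigr)\le(\sqrt e/2)^a=e^{-\Omega(n^{1/8})}.
\]

\noindent\emph{All times are good.}
If $t_0=0$, then $B_\ell(t_0)=0$. Otherwise Lemma~\ref{lem:moment} gives
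\[
\prob\bigl(B_\ell(t_0)>0\bigr)\le\E\,2^{B_\ell(t_0)}-1\le\exp\bigl(n2^{-n^{1/8}}\bigr)-1=e^{-\Omega(n^{1/8})}.
\]
There are $O(n^2)$ pairs $(j,t)$. So with probability $1-e^{-\Omega(n^{1/8})}$,
\begin{equation}\label{eq:event}
B_\ell(t_0)=0\quad\text{and}\quad Z_j(t)\le n\beta_jw(t)\ \text{ for all }0\le j\le J,\ t_0\le t\le m .
\end{equation}
Suppose~\eqref{eq:event} holds. If all times in $[t_0,t)$ are good, then $B_{\ell+j}(t)=Z_j(t)$ for every $j\ge0$, and so $t$ is good too. By induction all times in $[t_0,m]$ are good. In particular, $B_{\ell+J+1}(m)=Z_{J+1}(m)$.

\medskip
\noindent\emph{Top layer.}
At a good time $s$, the first bound of Lemma~\ref{lem:step} gives $p_{\ell+J+1}(s)\le\beta_J^2w(s)^2$. By~\eqref{eq:w}, these probabilities sum to at most $n\beta_J^2=n^{-1/2}$. Lemma~\ref{lem:chernoff} with $z=\sqrt n$ and Markov's inequality give
\[
\prob\bigl(Z_{J+1}(m)\ge r\bigr)\le e\,n^{-r/2}.
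\]
Thus $B_{\ell+J+1}(m)\le r-1$, except with probability $e\,n^{-r/2}+e^{-\Omega(n^{1/8})}$. In that case every load is at most $\ell+J+r\le\frac mn+\frac{\log\log n}{\log k}+8+r$.
\end{proof}

Since $\log k\ge d/2.17\ge0.46d$, Lemma~\ref{lem:load} with $r=2$ gives part (b). This completes the proof of Theorem~\ref{thm:heavy}. \qed

\medskip
\noindent\textbf{Remark (the statement in~\cite{AMRU}).}
The load bound there has error term $c\log\log\log n$ and failure probability $c(\log\log n)^{-4}$, for an absolute constant $c$. For large enough $c$, this follows from part (b) when $n\ge16$ and is vacuous for smaller $n$.

The probe bound there is stated under the conditions
\[
m\ge72n(\lambda\log n+1)\qquad\text{and}\qquad0.00332\,n(\lambda\log n+1)\,d/2^{d/2.17}\ge\log n .
\]
Here $\lambda$ is an unspecified constant for which the maximum load reaches $m/n+\lambda\log n$ only with polynomially small probability. Lemma~\ref{lem:moment}, with $i=\lceil m/n+\lambda\log n\rceil-1$, bounds that probability by $\exp(2n^{1-\lambda})-1\le n^{3-\lambda}$ for $\lambda\ge2$. So $\lambda=5$, for example, is a valid choice. For every $\lambda\le29$, the second condition implies the hypothesis of part (a). For any $\lambda$, that hypothesis also follows from $k\le n/2$, and the proof in~\cite{AMRU} assumes $k\ll n$. Finally, the two conditions together give $dm/k\ge10^4\log n$, so the failure probability in part (a) is below $1/n$.

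\section{Conclusions and Future Work}\label{sec:conc}

The load analysis used only the two inequalities of Lemma~\ref{lem:step}. Both hold for \gd{k}, where $p_i(t)=x^k$. So Section~\ref{sec:load} also proves the upper bound of Berenbrink et al.~\cite{BCSV06} for that algorithm, with a constant error term and any polynomially small failure probability. For \fd{d} with $d$ fixed, Lemma~\ref{lem:load} matches up to an additive constant the lower bound $m/n+\log\log n/\log k-O(1)$ of~\cite[Theorem~5.1]{AMRU}, which we have neither used nor reproved.

The potential function of~\cite{PTW10} also handles weighted balls, whereas identity~\eqref{eq:NB} relies on unit weights. It would be interesting to find an equally short proof of a weighted version of~\eqref{eq:key}.

\end{document}
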